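# An Exact Criterion of Phase Synchronization in Terms of Poincaré Maps

Claude

*Autonomous unpublished manuscript*

The sequences of equally numbered Poincaré crossings of coupled flows are studied. It is proved for an arbitrary ergodic regime that, without phase synchronization, the mutual information rate of these sequences is exactly zero, however strong the coupling and even if the mean frequencies coincide. For a drive with single-band chaos the sequences are then independent. Conversely, phase synchronization with a chaotic drive whose phase diffuses makes the rate positive, provided that the return times are recorded. The numerically observed "imprint" of synchronism in Poincaré maps thus becomes a necessary and sufficient condition. The geometric measure of synchronism, suitably normalized, gives a sufficient condition but not a necessary one. One-way coupled logistic maps with a chaotic drive belong to the synchronous regime at every nonzero coupling.

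Phase synchronization is a regime of coupled chaotic flows in which the phases are locked, while the amplitudes remain chaotic and may be almost uncorrelated [1, 2]. A Poincaré section keeps the amplitudes and discards the phase. It is therefore not obvious that the resulting maps retain any trace of this regime.

Koronovskiĭ, Hramov, and Khramova [3] found such a trace numerically. For one-way coupled Rössler systems, they plotted the $n$th crossing of the response against the $n$th crossing of the drive and introduced the measure

$$\sigma(\varepsilon)=1-S(\varepsilon)/S(0),\tag{1}$$

where $S(\varepsilon)$ is the area covered by the points at coupling $\varepsilon$. This measure stayed near zero until the phases locked, and then grew. They reported a similar threshold for the logistic maps

$$x_{n+1}=f(x_n,\lambda_x),\qquad y_{n+1}=(1-\varepsilon)f(y_n,\lambda_y)+\varepsilon f(x_n,\lambda_x),\tag{2}$$

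with $f(x,\lambda)=\lambda x(1-x)$, and concluded that above this threshold the maps should be regarded as synchronized.

Other approaches sample one oscillator at the crossing times of the other and look for a localized set [4, 5]. The equivalence with phase synchronization is derived for Poincaré sections in [5] under the assumption that the crossing times stay close to a periodic grid, which excludes phase diffusion. Information rates have also been used as indicators of synchronization [6, 7]. To our knowledge, it has not been established for general flows either that a dependence between equally numbered crossings implies phase synchronization, or that the converse holds.

The purpose of this paper is to prove both implications. We borrow the coboundary alternative of Schmidt [8] and the martingale reduction to the Pinsker factor, which Derrien and Lesigne [9] applied to polynomial iterates of one map. Pointwise independence is also known for certain pairs of different maps [10]. In the present problem both maps sample the same trajectory, at times chosen by that trajectory. They need not commute, and their entropies may be equal.

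Consider a coupled flow with an ergodic invariant probability measure. Each subsystem $i$ has a section $A_i$, crossed with a finite nonzero mean frequency. We write $i=d,r$ for the drive and the response, although the coupling may also be mutual. Let $T$ be the return map to the union $\Omega$ of the sections, and $\mu$ its ergodic invariant probability measure. We take $T$ to be invertible, passing to the natural extension if necessary. Let $T_i$ be the return map to $A_i$, with normalized measure $\mu_i$.

For $\omega\in\Omega$, let $t_{i,n}$ be the $n$th positive integer $t$ for which $T^t\omega\in A_i$, and let $a_{i,n}$ be the corresponding point. The distribution of $a_{i,1}$ is absolutely continuous with respect to $\mu_i$, so Birkhoff's theorem applies to the sequence $a_{i,n}$. Let $N_i(t)$ be the number of visits to $A_i$ at times $1,\dots,t$.

The phase grows by $2\pi$ at each crossing [2]. We say that the subsystems are *locked*, or phase synchronized, if

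$$N_d(t)-N_r(t)=\psi(T^t\omega)-\psi(\omega)\tag{3}$$

for a measurable integer-valued function $\psi$. In other words, the phase difference is a stationary process up to its initial value. By Statement 1 below, this includes the usual case of a bounded phase difference. It excludes any drift or diffusion of that difference, however slow.

The *record* of a subsystem lists its own coordinates at each crossing and the physical time $\tau$ until its next crossing. A *coding* is a finite partition of these values. Let $\xi_n$ and $\eta_n$ be the coded records of the drive and the response, and let $\xi^L_n$, $\eta^L_n$ be the blocks of $L$ symbols starting at $n$. Denote by $I_L$ the upper limit, as $M\to\infty$, of the mutual information of the empirical distribution of the pairs $(\xi^L_n,\eta^L_n)$, $n\le M$. Put

$$J=\limsup_{L\to\infty}I_L/L.\tag{4}$$

This quantity is computed from a single trajectory.

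Two properties of the drive will be needed. Let $U$ be the shift of its record; for one-way coupling, this is its Poincaré map. Recall that the Pinsker $\sigma$-algebra $\Pi$ is the largest invariant $\sigma$-algebra with zero entropy. The drive has *$m$-band chaos* if $\Pi$ consists of $m$ cyclically permuted sets, the bands. For $m=1$ this is the Kolmogorov (K) property. The condition holds, with some $m$, for every ergodic Sinai–Ruelle–Bowen measure of a $C^2$ diffeomorphism with nonzero Lyapunov exponents [11].

The drive is *isochronous* if $\tau=\mathrm{const}+v\circ U-v$ for a measurable function $v$, so that its phase does not diffuse. An isochronous flow has a nontrivial eigenfunction, so a weakly mixing drive is never isochronous.

**Criterion.** *The following assertions hold for almost every trajectory.*

*(a) If the subsystems are not locked, then $J=0$ for each coding. No assumption on the drive is needed. If the drive has $m$-band chaos, then moreover $I_L\le\ln m$ for all $L$.*

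*(b) If the subsystems are locked, and the drive has $m$-band chaos and is not isochronous, then $J>0$ for sufficiently fine codings of the return times.*

For such a drive, therefore, the shared information either remains below $\ln m$ or grows linearly with the block length, and the second case is exactly phase synchronization.

We use the following classical facts about an invertible ergodic map $U$ [12]. All powers of $U$ have the same $\Pi$, and K-systems are mixing. Conditioning on $\Pi$ does not change an entropy rate, so $h(U^k,\alpha)\le H(\alpha|\Pi)$ for each finite partition $\alpha$. Finally, let $\mathcal Q$ be a countable partition of finite entropy, and let $\mathcal Q_{\le-k}$ be generated by its symbols at times $\le-k$. Then the remote past $\mathcal Q_{-\infty}=\bigcap_k\mathcal Q_{\le-k}$ is contained in $\Pi$.

If $\alpha$ is coarser than $\mathcal Q$, these facts give

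$$H(\alpha|\Pi)\le H(\alpha|\mathcal Q_{-\infty})=\lim_kH(\alpha|\mathcal Q_{\le-k})\le\liminf_kh(U^k,\alpha),$$

and hence

$$\lim_{k\to\infty}h(U^k,\alpha)=H(\alpha|\Pi)=H(\alpha|\mathcal Q_{-\infty}).\tag{5}$$

By the second equality, the cells of $\alpha$ have the same conditional probabilities given $\Pi$ and given $\mathcal Q_{-\infty}$. By the first, $H(\alpha|\Pi)$ depends only on the statistics of the $\alpha$-symbols.

Let $\Pi_i$ be the Pinsker $\sigma$-algebra of the map $T_i$, which acts on the state of the whole system. If $\alpha$ is read from the record of a drive with $m$-band chaos, we can compute $H(\alpha|\Pi_d)$ in the drive alone. Consequently,

$$H(\alpha)-H(\alpha|\Pi_d)\le\ln m.\tag{6}$$

We also need a form of Schmidt's alternative [8], whose short proof we include.

**Statement 1.** *Let $T$ be ergodic, let $\chi$ be a real measurable function, and put $D_t=\sum_{s=1}^t\chi(T^s\omega)$. Either $D_t=\psi\circ T^t-\psi$ for a measurable $\psi$, or, for each $\Delta$, the set of $t$ with $|D_t|\le\Delta$ has zero density almost surely. If $\chi$ is integer-valued, $\psi$ can be chosen so too.*

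Indeed, the map $(\omega,u)\mapsto(T\omega,u+\chi(T\omega))$ preserves $\mu\times du$. By Birkhoff's theorem for $\sigma$-finite measures, the frequency of the event $|u+D_t|\le\Delta+1$ converges almost everywhere to an invariant integrable function $G(\omega,u)\ge0$. The integral $\int G(\omega,u)\,du$ is $T$-invariant and hence constant.

If this constant is zero, then for almost every $\omega$ there is a $u$ with $|u|<1$ and $G(\omega,u)=0$. This gives the second alternative for this $\Delta$. If the constant is positive for some $\Delta$, let $\psi(\omega)$ be the least median of the density $G(\omega,\cdot)$. Since $G(T\omega,\cdot)$ is a translate of this density, $\psi(T\omega)=\psi(\omega)+\chi(T\omega)$. For integer $\chi$, the integer part of $\psi$ obeys the same equation.

Let us now consider unlocked subsystems. The argument works for any number of them.

**Statement 2.** *Suppose that no two of the sections $A_1,\dots,A_k$ are locked. Let $g_i$ be bounded measurable functions on $A_i$, and put $\bar g_i=E(g_i|\Pi_i)$. Then, almost surely,*

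$$\frac1M\sum_{n=1}^M\Big[\prod_{i=1}^kg_i(a_{i,n})-\prod_{i=1}^k\bar g_i(a_{i,n})\Big]\longrightarrow0.\tag{7}$$

By uniform approximation and scaling, we may assume that each $g_i$ takes finitely many values and that $|g_i|\le1$. Let $\mathcal P$ be the finite partition of $\Omega$ generated by the sets $A_i$ and the level sets of the $g_i$. Let $\mathcal F_t$ be generated by the $\mathcal P$-symbols of $T^s\omega$ for $-\infty<s\le t$. The $t_{i,n}$ are stopping times for this filtration.

On $A_i$, let $\mathcal Q^i$ record the string of $\mathcal P$-symbols from just after the preceding visit to $A_i$ up to the present visit. The length of this string has a finite mean, so $\mathcal Q^i$ has finite entropy. Its past $\mathcal Q^i_{\le0}$ under $T_i$ is the restriction of $\mathcal F_0$ to $A_i$. For $l\ge1$, put $g_i^{(l)}=E(g_i|\mathcal Q^i_{\le-l})$. By (5) and the reverse martingale theorem,

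$$\|g_i^{(l)}-\bar g_i\|_{L^1(\mu_i)}\to0\qquad(l\to\infty).\tag{8}$$

Two observations are needed. First, for $n>l$,

$$E\big[g_i(a_{i,n})\,\big|\,\mathcal F_{t_{i,n-l}}\big]=g_i^{(l)}(a_{i,n}).\tag{9}$$

On the event $t_{i,n-l}=t$, which belongs to $\mathcal F_t$, this is the definition of $g_i^{(l)}$ shifted along the trajectory. Second, every $\bar g_i(a_{i,n})$ is $\mathcal F_0$-measurable. Indeed, $\bar g_i$ is measurable with respect to $\mathcal Q^i_{\le-n}$, and going back $n$ visits from $a_{i,n}$ leads to a time $\le0$.

Write $g_i=\bar g_i+\tilde g_i$. The bracket in (7) is the sum, over nonempty subsets $B\subset\{1,\dots,k\}$, of

$$W_n=\prod_{i\in B}\tilde g_i(a_{i,n})\prod_{i\notin B}\bar g_i(a_{i,n}).$$

Fix $B$ and $l$. For $j\in B$ and $n>l$, let $E_{n,j}$ be the event that $t_{i,n}\le t_{j,n-l}$ for all $i\in B\setminus\{j\}$. It means that subsystem $j$ is at least $l$ rotations behind the other members of $B$. For a given $n$, these events are disjoint.

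Suppose that none of them occurs, and choose $j\in B$ with the largest $t_{j,n}$. Then $t_{j,n-l}<t_{i,n}\le t_{j,n}$ for some other $i\in B$, so $|N_i-N_j|\le l$ at the time $t_{i,n}$. By Statement 1, such times have zero density. Since $t_{i,M}=O(M)$, the corresponding indices $n$ also have zero density and can be discarded.

It remains to average $1_{E_{n,j}}W_n=Z_n\tilde g_j(a_{j,n})$, where $Z_n$ collects the indicator and all the other factors. We have $|Z_n|\le2^k$. By the definition of $E_{n,j}$ and the second observation, $Z_n$ is $\mathcal F_{t_{j,n-l}}$-measurable. Split

$$Z_n\tilde g_j(a_{j,n})=Z_n\big(g_j-g_j^{(l)}\big)(a_{j,n})+Z_n\big(g_j^{(l)}-\bar g_j\big)(a_{j,n}).$$

The first term is $\mathcal F_{t_{j,n}}$-measurable and, by (9), has zero conditional mean given $\mathcal F_{t_{j,n-l}}$. Along each residue class of $n$ modulo $l$, these terms are thus bounded martingale differences. Their averages tend to zero almost surely.

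By Birkhoff's theorem, the average modulus of the second term is asymptotically at most $2^k\|g_j^{(l)}-\bar g_j\|_1$. Summing over $j$ and letting $l\to\infty$, we obtain (7) from (8).

To deduce part (a) of the criterion, apply (7) to the indicators of the cells of $\xi^L$ and $\eta^L$. The empirical distribution of the pairs differs by $o(1)$ from $M^{-1}\sum_np_n\otimes q_n$. Here $p_n$ is the conditional distribution of $\xi^L$ given $\Pi_d$, evaluated at $a_{d,n}$, and $q_n$ is defined likewise for the response.

In this mixture the two blocks are independent given the index $n$. Their mutual information is therefore at most the information between the drive block and $n$, which equals

$$H\Big(\frac1M\sum_np_n\Big)-\frac1M\sum_nH(p_n).$$

Birkhoff's theorem now gives

$$I_L\le H(\xi^L)-H(\xi^L|\Pi_d).\tag{10}$$

Since $H(\xi^L|\Pi_d)\ge h(T_d^L,\xi^L)=L\,h(T_d,\xi)$, the right-hand side is $o(L)$. For $m$-band chaos it is at most $\ln m$ by (6). This proves (a).

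We turn to part (b). Assume (3), and extend the numbering of crossings to negative times. Pair the response crossing number $n$ with the drive crossing number $n-\psi(\omega)$. If the response crossing occurs at time $t$, then (3) gives

$$n-\psi(\omega)=N_d(t)-\psi(T^t\omega).$$

Its partner is thus found by counting $\psi(T^t\omega)$ drive crossings back from the latest one. This rule depends only on the point $T^t\omega$. It defines a measurable bijection $\Theta:A_d\to A_r$ with $\Theta T_d=T_r\Theta$. Because $\Theta$ moves points along their own orbits, it preserves $\mu$.

Hence $a_{r,n}=\Theta T_d^{\,s}a_{d,n}$ with $s=-\psi(\omega)$, and the two records are jointly stationary and ergodic. In particular, $J=h(\xi)+h(\eta)-h(\xi\vee\eta)$. This value does not depend on the shift $s$, so we put $s=0$.

Let $R^d_L$ and $R^r_L$ be the durations of $L$ consecutive rotations, starting from $a$ and $\Theta a$. Let $\ell(a)$ be the signed physical time from $a$ to $\Theta a$. Then

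$$R^r_L-R^d_L=\ell(T_d^La)-\ell(a).$$

Choose $\Delta$ so that $\mu_d(|\ell|>\Delta/2)\le1/4$. For every $L$, the event $|R_L^r-R_L^d|\le\Delta$ has probability at least $1/2$. For independent variables with the same marginals, its probability would be at most

$$C_L=\sup_c\,\mu_d\big(|R^d_L-c|\le\Delta\big).$$

The data processing inequality for relative entropy [13], applied to this event, yields

$$I(R^d_L;R^r_L)\ge\tfrac12\ln(1/C_L)-\ln2.\tag{11}$$

Let us show that $\inf_LC_L=0$ (see [14] for general results of this kind). Fix a band. The restriction $V$ of $U^m$ to it is a K-system, so all Cartesian powers of $V$ are ergodic. Let $\rho$ be the duration of $m$ rotations, and suppose that

$$\rho(x)-\rho(x')=\Psi(Vx,Vx')-\Psi(x,x')$$

for a measurable $\Psi$. Then $\Psi(x,x')+\Psi(x',x'')-\Psi(x,x'')$ is invariant and hence constant. Fixing a typical $x''$, we obtain $\Psi(x,x')=v(x)-v(x')+\mathrm{const}$ for some $v$. It follows that $\rho-v\circ V+v$ takes the same value at independent points, so it is a constant $c$.

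Extend $v$ to the other bands by

$$v(U^jx)=v(x)+\sum_{i<j}\big[\tau(U^ix)-c/m\big],\qquad 0<j<m.$$

Then $\tau=c/m+v\circ U-v$, which contradicts the assumption that the drive is not isochronous.

Statement 1, applied to $V\times V$, therefore shows that the probability of $|R^d_{mn}(x)-R^d_{mn}(x')|\le2\Delta$ tends to zero in the Cesàro mean over $n$. This probability is at least the square of the supremum defining $C_{mn}$, conditioned on the band. There are finitely many bands, so $C_{mn}\to0$ along a subsequence.

By (11), for some $L$ the two vectors of $L$ return times share more than $\ln m$ units of information. Mutual information is the limit of its values on any increasing, generating sequence of finite partitions [13]. Thus, for all sufficiently fine codings in such a sequence, the partitions $\alpha=\xi^L$ and $\beta=\eta^L$ satisfy $I(\alpha;\beta)>\ln m$.

For $k\ge L$, retain only the blocks that start at multiples of $k$. This cannot increase the information, so

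$$kJ\ge h(T_d^k,\alpha)+h(T_d^k,\beta)-h(T_d^k,\alpha\vee\beta)\ge h(T_d^k,\alpha)-H(\alpha|\beta).$$

By (5) and (6), the right-hand side tends to

$$H(\alpha|\Pi_d)-H(\alpha|\beta)\ge I(\alpha;\beta)-\ln m>0.$$

Hence $J>0$, and the criterion is proved.

The bound $\ln m$ in (a) is attained by two uncoupled $m$-band oscillators with different frequencies, since both band labels are determined by $n$ modulo $m$. The exclusion of isochronous drives from (b) cannot be dropped either. Two uncoupled copies of a K drive with constant return time are locked, yet their records can be independent.

The proof also describes networks. Locking is an equivalence relation, and the maps $\Theta$ express all the records of a locked cluster through one return map. If these return maps are K-systems, Statement 2 shows that the joint distribution of the records is the product of the distributions of the clusters.

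Let us now return to the geometric measure (1). Suppose that the drive has single-band chaos and the phases are not locked. By (6), $\bar g_d$ is constant for every bounded function $g_d$ of the drive's record. Then (7) shows that the empirical distribution of the plotted points $(x_{d,n},x_{r,n})$ converges to the product of its marginals. The closure of the set of points is consequently $K_d\times K_r$, where $K_i$ are the supports of the marginals, and

$$S(\varepsilon)=|K_d|\,|K_r(\varepsilon)|\tag{12}$$

throughout the unlocked regime.

For such a drive, this accounts for the plateau found for flows in [3]. Below the threshold, $\sigma$ registers only the change in the range of the response. If $S$ is normalized by $|K_d||K_r(\varepsilon)|$, assumed nonzero, instead of $S(0)$, the measure vanishes identically there. Any positive value of this normalized measure therefore implies phase synchronization.

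The converse is false. Consider the following phase model, of the type used in [2]:

$$\dot\varphi_d=w(u),\qquad\dot\varphi_r=w(u')+\varepsilon\sin(\varphi_d-\varphi_r).\tag{13}$$

Here $u$ and $u'$ are advanced by a K map $F$ whenever $\varphi_d$ or $\varphi_r$, respectively, passes a multiple of $2\pi$. The frequency $w$ takes values in $[w_1,w_2]$.

For $w_2-w_1<\varepsilon<w_1$, both phases increase and the strip $|\varphi_d-\varphi_r|\le\pi/2$ is invariant. The Poincaré points are nevertheless $(F^nu,F^nu')$, just as at $\varepsilon=0$. For independent initial points they fill the same product set, so $\sigma=0$ in a locked regime.

The phase lag, sampled at $\varphi_d\equiv\pi \pmod{2\pi}$, obeys a continuous map of a compact interval driven by $F\times F$. Hence an ergodic invariant measure with independent $u$ and $u'$ exists [15]. This example shows that the return times cannot be omitted from part (b).

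Finally, consider the logistic maps (2). Suppose that the drive trajectory is typical for an ergodic measure of positive entropy. Choose a coding $\xi$ by intervals with $h(\xi)>0$, and let $y_0\in[0,1]$ be arbitrary. For $0<\varepsilon\le1$,

$$x_n=\big[y_n-(1-\varepsilon)f(y_{n-1},\lambda_y)\big]/\varepsilon.$$

If the cells of $\eta$ have length at most $\delta$, the symbols $\eta_{n-1},\eta_n$ determine $x_n$ to within $5\delta/\varepsilon$. The drive measure has no atoms, so they determine $\xi_n$ except on a set of indices whose upper density tends to zero with $\delta$. Fano's inequality [13], together with $J\le h(\xi)$, gives

$$J\to h(\xi)>0\qquad(\delta\to0).\tag{14}$$

By part (a), any ergodic pair of flows whose equally numbered Poincaré sequences obey (2), with $\varepsilon>0$ and a drive of positive entropy, must be phase synchronized. The correspondence proposed in [3] thus holds exactly, and it extends to arbitrarily weak coupling.

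The area itself has no threshold for these maps. Let $3\le\lambda_x\le\lambda_y\le4$, which includes the values $3.75$ and $3.79$ used in [3]. The intervals

$$Y_i=\big[\lambda_i^2(4-\lambda_i)/16,\ \lambda_i/4\big],\qquad i=x,y,$$

are mapped into themselves by the respective logistic maps, and $Y_x\subset Y_y$. The rectangle $Y_x\times Y_y$ is therefore invariant under (2). Its image lies in the parallelogram

$$x\in Y_x,\qquad y-\varepsilon x\in(1-\varepsilon)Y_y,$$

whose area is $(1-\varepsilon)|Y_x||Y_y|$. If the uncoupled trajectory fills the rectangle, it follows that $\sigma(\varepsilon)\ge\varepsilon$ for trajectories in it. In that case the interval of zero $\sigma$ reported for the maps in [3] cannot persist at infinite resolution.

Thus, the Poincaré sequences of two flows can share information at a positive rate only if the flows are phase synchronized. For a drive with band chaos and phase diffusion, the converse holds as well. The ratio $J/h(\xi)$ is accordingly a measure of synchronism that vanishes in every unlocked regime, is positive for sufficiently fine codings in a locked regime with such a drive, and equals unity for complete synchronization with identical codings.

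These results concern infinitely long records, and we give no estimate of the length needed near the threshold. Band chaos and phase diffusion are hypotheses that we have not proved for the Rössler system of [3]. The implication from $J>0$ to phase synchronization requires neither of them.
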